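\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A dimension-free diameter bound]{Uniformly Convex Boundary Forces a Dimension-Free Diameter Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
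Let $M^n$ be a complete Riemannian manifold with nonnegative Ricci curvature whose boundary has second fundamental form $h\ge1$. Yan and Zhu proved that $M$ is compact. We prove that $\diam M\le\pi\min\{\sqrt2,\,1+6/n\}$, and we give Ricci-flat examples whose diameters tend to $\pi$ as $n\to\infty$. Thus the optimal diameter bound converges to $\pi$. In dimension four we also prove the conjecture of X.~Wang that $|\del M|\le|\mathbb S^3|$, with equality only for the unit ball.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds and statements.}
The Bonnet--Myers theorem turns a positive lower bound for the Ricci curvature into compactness, and it does so through an explicit diameter bound that does not depend on the dimension. We look for a statement of the same quality when the positivity is carried by the boundary.

All manifolds are smooth and connected, and have dimension $n\ge2$. We write $\nu$ for the outward unit normal, $h(X,Y)=\lp\nabla_X\nu,Y\rp$ for the second fundamental form of $\del M$, and $H$ for its trace. Distances are measured by curves in $M$. Our standing assumption is
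\begin{equation}\label{eq:hyp}
(M^n,g)\text{ is complete},\qquad \del M\ne\emptyset,\qquad \Ric_g\ge0,\qquad h\ge1 .
\end{equation}

M.~Li \cite[Conjecture 1.3]{Li} conjectured that \eqref{eq:hyp} implies that $M$ is compact and has finite fundamental group. Yan and Zhu \cite[Theorem 1.2]{YZ} proved this by a contradiction argument, which gives no bound on the size of $M$. Fujitani \cite{Fuj} then found a second proof, based on the Neumann spectrum, which gives
\begin{equation}\label{eq:Fujitani}
\diam M\le\sqrt{\frac{2(n+1)(n+2)}{n-1}} .
\end{equation}
This is the best earlier bound that we know, and it grows like $\sqrt{2n}$. In contrast, if the sectional curvature is nonnegative, then $M$ has radius at most $1$ (see \cite{GP}), so $\diam M\le2$ as for the unit ball.

Our main result removes the growth in the dimension.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ satisfy \eqref{eq:hyp}. Then
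\[
\diam M\le\pi\min\Big\{\sqrt2,\ 1+\frac6n\Big\}.
\]
In particular, $M$ is compact and $\pi_1(M)$ is finite.
\end{theorem}

The right side of \eqref{eq:Fujitani} is at least $\sqrt{20}>\sqrt2\,\pi$, so Theorem~\ref{thm:main} improves it in every dimension. The proof does not use the compactness theorem of \cite{YZ}. As there, finiteness of $\pi_1(M)$ follows from compactness of the universal cover.

The constant $\pi$ cannot be lowered, and the Euclidean bound $2$ is false under \eqref{eq:hyp}.

\begin{theorem}\label{thm:example}
For each $n\ge4$ there is a compact Ricci-flat $n$-manifold with $h=g|_{\del M}$ and
\[
\diam M\ge\pi k_n,\qquad k_n:=\sqrt{\frac{n-3}{n-1}}\,\Big(\frac{2}{n-1}\Big)^{\frac1{n-3}} .
\]
For $n\ge8$ this diameter is larger than $2$.
\end{theorem}

Let $D_n$ be the supremum of $\diam M$ over all $n$-manifolds satisfying \eqref{eq:hyp}. The two theorems give
\[
\pi\Big(1-\frac{\log n}{n}-O\Big(\frac1n\Big)\Big)\le D_n\le\pi\Big(1+\frac6n\Big),
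\qquad\text{hence}\qquad \lim_{n\to\infty}D_n=\pi .
\]

For the area of the boundary, the unit ball is still expected to be extremal.

\begin{conjecture}[{\cite[Conjecture 2]{Wang}}]\label{conj:Wang}
If $M^n$ is compact and satisfies \eqref{eq:hyp}, then $|\del M|\le|\mathbb S^{n-1}|$, with equality only for the Euclidean unit ball.
\end{conjecture}

This is known for $n=2$ and $n=3$; see \cite{Wang}. Wang proposed to deduce the general case from a Liouville theorem for a nonlinear Robin problem; see also \cite{GHW}. That Liouville statement has recently been shown to be false for all $n\ge3$ \cite{SWW,JS}. We settle the next dimension by a different route.

\begin{theorem}\label{thm:four}
Let $(M^4,g)$ satisfy \eqref{eq:hyp}. Then
\[
\int_{\del M}(H-1)\di\sigma\le4\pi^2 .
\]
Consequently $|\del M|\le|\mathbb S^3|$ and $|M|\le|\mathbb B^4|$. Equality in either of the last two inequalities holds only if $M$ is isometric to the Euclidean unit ball.
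\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} is sharp only in the limit $n\to\infty$. We expect that $D_n<\pi$ for every $n$, but we have not proved this. The proof of Theorem~\ref{thm:four} is special to dimension four, and we do not prove Conjecture~\ref{conj:Wang} for $n\ge5$.
\end{remark}

\subsection{Strategy and proof outline.}
Shortest curves in $M$ avoid $\del M$, so the usual second variation does not see the assumption $h\ge1$. We therefore pull curves toward the boundary with a potential. Myers-type arguments for weighted curves go back to Shen and Ye \cite{SY}; see also Antonelli and Xu \cite{AX}. Our potential is the torsion function $w$, which satisfies
\[
\Delta w=-n,\qquad w|_{\del M}=0,\qquad 0\le w\le\tfrac12,\qquad |\nabla w|\le1\ \text{ on }\del M .
\]
In the traced second variation of $\int(\frac12|\dot\gamma|^2+w)\di t$, the term $-\Delta w=n$ acts as positive Ricci curvature. The assumption $h\ge1$ keeps minimizers with enough energy off the boundary. Such a minimizer lasts for time at most $\pi$, and its speed can be taken to be at most about $\sqrt2$. This gives the bound $\sqrt2\,\pi$.

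The factor $\sqrt2$ is lost where the curve runs far from the boundary. To recover it, we pass to the cone $(0,\infty)\times M$, where a distance larger than $\pi$ in $M$ means that shortest paths run through the vertex. (For Ricci bounds on cones, see Bacher and Sturm \cite{BS}.) Two further ingredients are needed. First, we weight the radial and angular directions of the cone by different functions of $w$. Second, we let the endpoints of the curve move, at a cost built from the superharmonic functions $\frac12d(p,\cdot)^2+w$. An explicit computation at the boundary shows that the optimal endpoints are interior. The second variation is then bounded above by the integral of a negative definite quadratic form in two variables, which is a contradiction.

The examples are domains in the Riemannian Schwarzschild--Tangherlini manifolds \cite{Tan}, cut off at their umbilic level set.

For Theorem~\ref{thm:four} we use a Green function $G$, as Yan and Zhu do, but we place the pole on the boundary and impose the Robin condition $\del_\nu G+G=0$. In dimension four $|\nabla\log G|^2$ is subharmonic. This is a case of the identity behind Colding's monotonicity formulas \cite{Col}. For this boundary condition, the tangential gradient terms on $\del M$ add up to a multiple of $h-g$, and the pole supplies the sharp constant.

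Section~\ref{sec:uniform} proves the bound $\sqrt2\,\pi$, and Section~\ref{sec:sharp} proves the bound $\pi(1+6/n)$. Section~\ref{sec:example} contains the examples, and Section~\ref{sec:four} treats the boundary area. Three standard facts about curves are proved in Appendix~\ref{app:curves}.

\section{The uniform bound}\label{sec:uniform}

In this section we prove the first half of Theorem~\ref{thm:main}. We do not assume that $M$ is compact.

\begin{proposition}\label{prop:uniform}
If $(M^n,g)$ satisfies \eqref{eq:hyp}, then $\diam M\le\sqrt2\,\pi$. In particular, $M$ is compact.
\end{proposition}

\subsection{Existence of the torsion function}
The barrier used below also appears in the work of Xia and Xiong \cite{XX}. The gradient estimate is Weinberger's argument \cite{Wei}.

\begin{lemma}\label{lem:torsion}
There is $w\in C^\infty(M)$ with $\Delta w=-n$ and $0\le w\le\frac12$ in $M$, such that
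\[
w=0,\qquad \nabla w=-|\nabla w|\,\nu,\qquad |\nabla w|\le1\qquad\text{on }\del M .
\]
If $M$ is compact, then $|\nabla w|\le1$ on all of $M$.
\end{lemma}

\begin{proof}
Let $\rho=d(\cdot,\del M)$ and $w_0=\rho-\frac12\rho^2$. We use the standard comparison for $\Ric\ge0$ and $H\ge n-1$ \cite{Kas,Li}. It says that each inward normal geodesic has cut time $\tau\le1$, and that before this time the Jacobian $J$ of the normal exponential map satisfies $J'\le-(n-1)J/(1-t)$. Thus $((1-t)J)'\le-nJ$. For $0\le\eta\in C_c^\infty(\mathring M)$, integration by parts in $t$ gives
\[
\int_M\lp\nabla w_0,\nabla\eta\rp\di V=\int_{\del M}\int_0^\tau(1-t)J\,\del_t\eta\di t\di\sigma\ge n\int_M\eta\di V .
\]
So $\Delta w_0\le-n$ weakly.

Fix $o\in M$ and put $\Omega_j=\mathring M\cap B(o,j)$. Let $w_j\in H_0^1(\Omega_j)$ solve $\Delta w_j=-n$. The weak maximum principle gives $0\le w_j\le w_{j+1}\le w_0$. By elliptic regularity, the limit $w$ is smooth up to $\del M$ and solves $\Delta w=-n$. Since $0\le w\le w_0\le\min\{\rho,\frac12\}$, it has the stated properties.

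By Bochner's formula, $\frac12\Delta(|\nabla w|^2+2w)\ge|\nabla^2w|^2-n\ge0$. If $M$ is compact, the maximum principle gives $|\nabla w|^2+2w\le1$.
\end{proof}

\subsection{Second variation argument}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Fix distinct $x,y\in\mathring M$ and a constant $k>1$. The metric $\tilde g=(k+2w)g$ is complete. Its second fundamental form is a positive multiple of
\[
h+k^{-1}(\del_\nu w)\,g\ge(1-k^{-1})\,g>0 .
\]
By Lemma~\ref{lem:convex}, a $\tilde g$-shortest curve $\gamma$ from $x$ to $y$ is smooth and lies in $\mathring M$. Parametrize it on an interval $[0,T]$ so that $|\dot\gamma|^2=k+2w(\gamma)$. Every curve $\eta:[0,T]\to M$ from $x$ to $y$ satisfies
\[
\frac12\int_0^T\big(|\dot\eta|^2+k+2w(\eta)\big)\di t\ge L_{\tilde g}(\eta)\ge L_{\tilde g}(\gamma),
\]
with equality for $\eta=\gamma$. Lemma~\ref{lem:second}, with $\psi=\sin(\pi t/T)$, therefore gives
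\[
0\le\int_0^T\big(n\dot\psi^2-\psi^2\Ric(\dot\gamma,\dot\gamma)+\psi^2\Delta w\big)\di t\le\frac{nT}2\Big(\frac{\pi^2}{T^2}-1\Big).
\]
Hence $T\le\pi$ and $d(x,y)\le\pi\sqrt{k+1}$. Now let $k\downarrow1$. Since $\mathring M$ is dense in $M$, the proposition follows.
\end{proof}

\section{The asymptotically sharp bound}\label{sec:sharp}

For $n\le14$ we have $1+6/n>\sqrt2$. So Theorem~\ref{thm:main} follows from Proposition~\ref{prop:uniform} and the next result.

\begin{proposition}\label{prop:sharp}
If $(M^n,g)$ satisfies \eqref{eq:hyp} and $n\ge15$, then $\diam M\le\pi(1+6/n)$.
\end{proposition}

We know that $M$ is compact, so $|\nabla w|\le1$ everywhere. In this section we set
\[
\sigma=\frac n{n+6},\qquad \kappa=\sigma+\frac4n .
\]
For $n\ge15$ these constants satisfy
\begin{equation}\label{eq:constants}
n(1-\sigma)=6\sigma,\qquad \sigma^2>\tfrac12,\qquad \sigma<\kappa<1 .
\end{equation}
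Suppose, for a contradiction, that there are $x,y\in\mathring M$ with $d(x,y)>\pi/\sigma$.

\subsection{Endpoint functions}
For $p\in\mathring M$, write $d_p=d(p,\cdot)$ and define
\[
\zeta_p=1-\sigma+\sigma e^{\sigma w}\Big(1-\sigma w-\frac\sigma2d_p^2\Big).
\]
We have $0<e^t(1-t)<1$ for $0<t<1$, and $w(p)>0$ by the strong maximum principle. Hence
\begin{equation}\label{eq:zeta}
\zeta_p\le1-\tfrac12\sigma^2d_p^2,\qquad \max_M\zeta_p<1,\qquad \zeta_p(p)>0 .
\end{equation}
Below, $\nabla^\top$ denotes the gradient along $\del M$.

\begin{lemma}\label{lem:endpoint}
Let $z\in M$ and $Z=\zeta_p(z)$. There is a smooth function $\zeta$ near $z$, with $\zeta\le\zeta_p$ and $\zeta(z)=Z$, for which the following statements hold at $z$.
\begin{enumerate}
\item If $z\in\del M$ and $|\nabla^\top\zeta|^2<\sigma^2(1-Z^2)$, then $\del_\nu\zeta<0$.
\item If $|\nabla\zeta|\le2\sigma$, then $\Delta\zeta\ge-n\sigma Z$.
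\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=d_p(z)$. Let $f$ be the upper support function for $\frac12d_p^2$ given by Lemma~\ref{lem:support}, so that $\nabla f=re$ and $\Delta f\le n$ at $z$. Put
\[
\zeta=1-\sigma+\sigma e^{\sigma w}\big(1-\sigma(w+f)\big).
\]

(1) At $z\in\del M$ we have
\[
Z=1-\tfrac12\sigma^2r^2,\qquad \nabla\zeta=\sigma(1-Z)|\nabla w|\,\nu-\sigma^2re .
\]
The tangential part of $\nabla\zeta$ is that of $-\sigma^2re$. Therefore
\[
\big(\sigma^2r\lp e,\nu\rp\big)^2=\sigma^4r^2-|\nabla^\top\zeta|^2>2\sigma^2(1-Z)-\sigma^2(1-Z^2)=\sigma^2(1-Z)^2 .
\]
Since $\lp e,\nu\rp>0$ and $|\nabla w|\le1$, this gives $\del_\nu\zeta<0$.

(2) Put $Y=\zeta-1+\sigma$, so that $Y<1$. The function $e^{-\sigma w}Y=\sigma-\sigma^2(w+f)$ has nonnegative Laplacian at $z$. Expanding this Laplacian, we get
\[
\Delta\zeta\ge-n\sigma Y-\sigma^2|\nabla w|^2Y+2\sigma\lp\nabla w,\nabla\zeta\rp .
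\]
By \eqref{eq:constants}, $-n\sigma Y=-n\sigma Z+6\sigma^2$ at $z$. The other two terms are at least $-\sigma^2$ and $-4\sigma^2$, respectively.
\end{proof}

\subsection{A variational problem on the cone}
Define
\[
\alpha=\cosh(2\kappa w),\qquad \beta=e^{2\kappa w}.
\]
Both functions equal $1$ on $\del M$, and $1\le\alpha\le\beta$. For $s>0$, let $L_s$ denote length in the metric
\[
\alpha\di R^2+s^2R^2\beta\,g\qquad\text{on }(0,\infty)\times M .
\]
For a Lipschitz curve $c=(R,\gamma):[0,T]\to(0,\infty)\times M$, with both endpoints free, set
\[
\cA_s(c)=L_s(c)-R(0)\,\zeta_x(\gamma(0))-R(T)\,\zeta_y(\gamma(T)).
\]
This functional is homogeneous of degree one in $R$. For each curve it is continuous and nondecreasing in $s$.

\begin{lemma}\label{lem:minimizer}
There are $s\in(0,\sigma)$ and a nonconstant curve $c$ such that $\cA_s(c)=0$, while $\cA_s\ge0$ on all curves.
\end{lemma}

\begin{proof}
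Put $s_1=\pi/d(x,y)<\sigma$ and $\theta=\min\{s_1d_x,\pi\}$. Then $0\le\theta\le s_1d_x$, and $0\le\pi-\theta\le s_1d_y$ by the triangle inequality. From \eqref{eq:zeta} and $\cos t\ge1-t^2/2$, we obtain
\begin{equation}\label{eq:sandwich}
\zeta_x<\cos\theta,\qquad \zeta_y\le-\cos\theta\qquad\text{on }M .
\end{equation}
The function $R\cos\theta$ is $1$-Lipschitz for $\di R^2+s_1^2R^2g$. Since $\alpha,\beta\ge1$, it follows that
\[
L_{s_1}(c)\ge R(0)\cos\theta(\gamma(0))-R(T)\cos\theta(\gamma(T)).
\]
By \eqref{eq:sandwich}, $\cA_{s_1}\ge0$ on all curves. On the other hand, a curve from $x$ to $y$ with $R\equiv1$ has $\cA_s<0$ for small $s$, because $\zeta_x(x)>0$ and $\zeta_y(y)>0$. So there is a least $s\in(0,s_1]$ such that $\cA_s\ge0$ on all curves.

Choose $t_j\uparrow s$ with $t_j<s$, and curves $c_j=(R_j,\gamma_j)$ with $\cA_{t_j}(c_j)<0$. Normalize them so that the two endpoint values of $R_j$ have sum $1$. Fix $\delta>0$ with $\zeta_x,\zeta_y\le1-\delta$. At every point of $c_j$,
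\[
|1-2R_j|\le\int|\dot R_j|\di t\le L_{t_j}(c_j)<1-\delta .
\]
Thus the curves have bounded length and stay in the compact set $[\delta/2,1]\times M$. After reparametrization, a subsequence converges uniformly to a Lipschitz curve $c$. Length is lower semicontinuous and $L_s\le(s/t_j)L_{t_j}$, so $\cA_s(c)\le0$. Hence $\cA_s(c)=0$. Finally, $c$ is nonconstant because $\zeta_x+\zeta_y<0$ by \eqref{eq:sandwich}.
\end{proof}

Fix $s$ and $c=(R,\gamma)$ as in the lemma, and parametrize $c$ by $L_s$-arclength on $[0,T]$. Extend $g$ and $w$ smoothly across $\del M$.

The boundary is strictly convex for $\beta g$, since $h+\kappa(\del_\nu w)g\ge(1-\kappa)g$. Let $\Pi$ be the retraction given by Lemma~\ref{lem:convex} for this metric. The function $\alpha$ takes its minimum value $1$ on $\del M$, so replacing a curve $(R,\gamma)$ by $(R,\Pi\circ\gamma)$ does not increase $L_s$. Thus $\cA_s\ge0$ also for curves near $c$ that leave $M$, provided that their endpoints lie over $M$. In particular, $c$ is a smooth geodesic of the extended metric.

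Put $z_0=\gamma(0)$ and $z_1=\gamma(T)$. Let $\zeta_0$ and $\zeta_1$ be the functions given by Lemma~\ref{lem:endpoint} for $\zeta_x$ at $z_0$ and for $\zeta_y$ at $z_1$. Write $Z_i=\zeta_i(z_i)$. For curves near $c$ with endpoints over $M$, define
\[
\cE(R,\gamma)=\frac12\int_0^T\big(1+\alpha\dot R^2+s^2R^2\beta|\dot\gamma|^2\big)\di t-R(0)\,\zeta_0(\gamma(0))-R(T)\,\zeta_1(\gamma(T)).
\]
Then $\cE\ge\cA_s\ge0$, and $\cE(c)=0$. So $c$ is a local minimizer of the smooth functional $\cE$. Varying $R$ gives
\begin{equation}\label{eq:EL}
\frac{\di}{\di t}(\alpha\dot R)=s^2R\beta|\dot\gamma|^2,\qquad (\alpha\dot R)(0)=-Z_0,\qquad (\alpha\dot R)(T)=Z_1 .
\end{equation}

\begin{lemma}\label{lem:interior}
For $i=0,1$, the point $z_i$ lies in $\mathring M$, and $\Delta\zeta_i(z_i)\ge-n\sigma Z_i$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $i=0$. From \eqref{eq:EL} we get $Z_0+Z_1\ge0$. Both numbers are less than $1$, so $|Z_0|<1$. Put $\xi=s^2R\beta\dot\gamma$ at $t=0$. Since $c$ has unit speed, \eqref{eq:EL} gives
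\begin{equation}\label{eq:xi}
|\xi|^2=s^2\beta\,\big(1-Z_0^2/\alpha\big).
\end{equation}
Moving $z_0$ with velocity $X$ changes $\cE$ at the rate $-R(0)\lp\xi+\nabla\zeta_0,X\rp$.

Suppose that $z_0\in\del M$. Taking $X$ tangent to $\del M$, we get
\[
|\nabla^\top\zeta_0|^2\le|\xi|^2=s^2(1-Z_0^2)<\sigma^2(1-Z_0^2).
\]
Taking $X=-\nu$, we get $\del_\nu\zeta_0\ge-\lp\xi,\nu\rp$. The right side is nonnegative because $\gamma$ stays in $M$. This contradicts Lemma~\ref{lem:endpoint}(1).

So $z_0$ is an interior point, and $\nabla\zeta_0=-\xi$. By \eqref{eq:xi} and $w\le\frac12$, we have $|\nabla\zeta_0|\le s\,e^{1/2}<2\sigma$. Now apply Lemma~\ref{lem:endpoint}(2).
\end{proof}

\subsection{Contradiction argument}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put $q=\dot R/R$ and $v=s|\dot\gamma|$. These never vanish together, since $c$ has unit speed.

Keep $R(t)$ fixed, and vary $\gamma$ as in Lemma~\ref{lem:second} with $\psi=1/R$. These variations are admissible because both endpoints are interior. We apply that lemma with $B=s^2R^2\beta$ and $V=\frac12\alpha\dot R^2$, add the endpoint terms, and use $\Ric\ge0$. The result is
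\begin{equation}\label{eq:Q}
0\le\int_0^T\Big(ns^2\beta q^2-2s^2q\lp\nabla\beta,\dot\gamma\rp+\frac{v^2}2\Delta\beta+\frac{q^2}2\Delta\alpha\Big)\di t-\frac{\Delta\zeta_0(z_0)}{R(0)}-\frac{\Delta\zeta_1(z_1)}{R(T)} .
\end{equation}
By Lemma~\ref{lem:interior} and \eqref{eq:EL}, the two endpoint terms together are at most
\[
n\sigma\Big(\frac{Z_0}{R(0)}+\frac{Z_1}{R(T)}\Big)=n\sigma\,\big[\alpha q\big]_0^T=n\sigma\int_0^T(\beta v^2-\alpha q^2)\di t .
\]
Next, we use $\Delta w=-n$, $|\nabla w|\le1$, $\sigma<\kappa<1$ and $\sinh(2\kappa w)=\beta-\alpha\ge0$. They give
\[
|\nabla\beta|\le2\beta,\qquad \tfrac12\Delta\beta\le(2-n\kappa)\beta,\qquad \tfrac12\Delta\alpha\le2\beta-n\sigma(\beta-\alpha).
\]
Substitute these estimates in \eqref{eq:Q}. The terms $n\sigma\alpha q^2$ cancel. Since $s<\sigma$, we obtain
\[
0\le\int_0^T\beta\Big[(n\sigma^2-n\sigma+2)\,q^2+4\sigma|q|v+(n\sigma-n\kappa+2)\,v^2\Big]\di t .
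\]
By \eqref{eq:constants} and the choice of $\kappa$, the bracket equals
\[
(2-6\sigma^2)q^2+4\sigma|q|v-2v^2=-2(v-\sigma|q|)^2-(4\sigma^2-2)q^2 .
\]
This is strictly negative because $\sigma^2>\frac12$. We have reached a contradiction, so $\diam M\le\pi/\sigma$.
\end{proof}

\section{Ricci-flat examples}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $U(r)=1-r^{3-n}$, and consider
\[
g_0=U\di\tau^2+U^{-1}\di r^2+r^2g_{\mathbb S^{n-2}},\qquad r\ge1,\quad \tau\in\R\big/\tfrac{4\pi}{n-3}\mathbb Z .
\]
This is the Riemannian form of the Schwarzschild--Tangherlini metric \cite{Tan}. It is a smooth Ricci-flat metric on $\R^2\times\mathbb S^{n-2}$.

A level set of $r$ has principal curvature $U'/(2\sqrt U)$ in the circle direction, and $\sqrt U/r$ in the sphere directions. These agree when $r=r_0$, where $r_0^{n-3}=(n-1)/2$. There $U=(n-3)/(n-1)$, and the common value is $k_n$. So $M=\{r\le r_0\}$, with the metric $g=k_n^2g_0$, is compact and Ricci-flat, and has $h=g|_{\del M}$.

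Since $r\ge1$, the projection from $(M,g)$ onto the round sphere of radius $k_n$ is $1$-Lipschitz. Hence $\diam M\ge\pi k_n$. Both factors of $k_n$ increase with $n$, and $\pi k_8=2.06\ldots>2$. Finally, $k_n=1-\frac{\log n}n+O(\frac1n)$.
\end{proof}

\section{The boundary area in dimension four}\label{sec:four}

In this section we prove Theorem~\ref{thm:four}. Let $M^4$ satisfy \eqref{eq:hyp}; it is compact by Proposition~\ref{prop:uniform}. Fix $p\in\del M$. Choose Fermi coordinates $x$ centered at $p$, with values in the closed half-space $\R^4_+$ and with $g_{ij}(0)=\delta_{ij}$.

\subsection{Existence of the Robin Green function}

\begin{lemma}\label{lem:green}
There is a positive function $G\in C^\infty(M\setminus\{p\})$ such that
\[
\Delta G=0\ \text{ in }M\setminus\{p\},\qquad \del_\nu G+G=0\ \text{ on }\del M\setminus\{p\},
\]
and $\varepsilon^2G(\varepsilon x)\to|x|^{-2}$ in $C^\infty_{\rm loc}(\R^4_+\setminus\{0\})$ as $\varepsilon\to0$.
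\end{lemma}

\begin{proof}
Let $G_0=\chi|x|^{-2}$, where $\chi$ is a cutoff function equal to $1$ near $p$. Then
\[
\Delta G_0=O(|x|^{-3}),\qquad \del_\nu G_0+G_0=O(|x|^{-2}).
\]
So these errors lie in $L^{20/17}(M)$ and $L^{5/4}(\del M)$, respectively. By the Sobolev and trace embeddings, they define a bounded functional on $W^{1,5/2}(M)$. The $L^q$ theory of the coercive Robin problem then gives $G_1\in W^{1,5/3}(M)\subset L^{20/7}(M)$ such that $G=G_0+G_1$ satisfies both equations away from $p$. By elliptic regularity, $G$ is smooth there.

Since $20/7>2$, the functions $\varepsilon^2G_1(\varepsilon x)$ tend to $0$ in $L^{20/7}_{\rm loc}$. The functions $\varepsilon^2G(\varepsilon x)$ are harmonic for metrics converging smoothly to the flat metric, and they satisfy a Robin condition with coefficient $\varepsilon$. Elliptic estimates therefore give the smooth convergence.

In particular, $G\to+\infty$ at $p$. The strong maximum principle and the Hopf lemma exclude a nonpositive minimum, so $G>0$.
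\end{proof}

\subsection{Integral identity}
Put
\[
u=\log G,\qquad E=\nabla^2u-\di u\otimes\di u+\tfrac12|\nabla u|^2g .
\]

\begin{proposition}\label{prop:identity}
We have
\[
\int_M\big(|E|^2+\Ric(\nabla u,\nabla u)\big)\di V+\int_{\del M}\big((h-g)(\nabla^\top u,\nabla^\top u)+H-1\big)\di\sigma=4\pi^2 .
\]
\end{proposition}

\begin{proof}
Away from $p$ we have $\Delta u=-|\nabla u|^2$. Since $n=4$, expanding the square gives
\[
|E|^2=|\nabla^2u|^2-2\nabla^2u(\nabla u,\nabla u).
\]
So Bochner's formula reads
\begin{equation}\label{eq:bulk}
\tfrac12\Delta|\nabla u|^2=|E|^2+\Ric(\nabla u,\nabla u).
\end{equation}

On $\del M\setminus\{p\}$ we have $\del_\nu u=-1$. Differentiating this along the boundary gives
\[
\nabla^2u(\nabla^\top u,\nu)=-h(\nabla^\top u,\nabla^\top u).
\]
The formula $\Delta u=\nabla^2u(\nu,\nu)+\Delta_{\del M}u+H\del_\nu u$ gives
\[
\nabla^2u(\nu,\nu)=-|\nabla^\top u|^2-1-\Delta_{\del M}u+H .
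\]
Since $\frac12\del_\nu|\nabla u|^2=\nabla^2u(\nabla^\top u,\nu)-\nabla^2u(\nu,\nu)$, we obtain
\begin{equation}\label{eq:bdry}
\tfrac12\del_\nu|\nabla u|^2=\Delta_{\del M}u-(h-g)(\nabla^\top u,\nabla^\top u)-(H-1).
\end{equation}

Integrate \eqref{eq:bulk} over $M\setminus\{|x|<\varepsilon\}$. By Lemma~\ref{lem:green}, on the half-sphere $\{|x|=\varepsilon\}$ the derivative of $\frac12|\nabla u|^2$ in the direction of the pole is $(4+o(1))\varepsilon^{-3}$. The area of this half-sphere is $(\pi^2+o(1))\varepsilon^3$, so its contribution tends to $4\pi^2$.

On the rest of the boundary we use \eqref{eq:bdry}. The integral of $\Delta_{\del M}u$ over $\del M\setminus\{|x|<\varepsilon\}$ is $O(\varepsilon)$, because $|\nabla u|=O(|x|^{-1})$. The remaining integrands in the statement are nonnegative. Letting $\varepsilon\to0$ proves the identity.
\end{proof}

\subsection{The inequality and its equality case}

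\begin{proof}[Proof of Theorem~\ref{thm:four}]
Proposition~\ref{prop:identity} gives $\int_{\del M}(H-1)\di\sigma\le4\pi^2$. Since $H\ge3$, it follows that $|\del M|\le2\pi^2=|\mathbb S^3|$. By Lemma~\ref{lem:torsion},
\[
4|M|=\int_{\del M}|\nabla w|\di\sigma\le|\del M| .
\]
So $|M|\le\pi^2/2=|\mathbb B^4|$, and equality here forces $|\del M|=2\pi^2$.

Suppose that $|\del M|=2\pi^2$. Then Proposition~\ref{prop:identity} gives $H\equiv3$ and $E\equiv0$. For $F=1/G$, the equation $E=0$ becomes
\[
\nabla^2F=\lambda g,\qquad \lambda=\frac{|\nabla F|^2}{2F}.
\]
Differentiating the second formula and using the first gives $\di\lambda=0$. By Lemma~\ref{lem:green}, $\lambda\to2$ at $p$. Hence $\nabla^2F=2g$.

The Robin condition says that $\del_\nu F=F$. Therefore $\Delta F=8$ and $\Delta_{\del M}F=6-3F$. Since $\nabla F$ is bounded near $p$, we may integrate both equations. This gives
\[
8|M|=\int_{\del M}F\di\sigma=2|\del M|,\qquad\text{that is,}\qquad \int_{\del M}\frac1H\di\sigma=\frac43|M| .
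\]
Ros \cite[Theorem 1]{Ros} proved that a compact $n$-manifold with $\Ric\ge0$ and $H>0$ satisfies $\int_{\del M}H^{-1}\di\sigma\ge\frac n{n-1}|M|$, with equality only for Euclidean balls. So $M$ is a Euclidean ball, and its radius is $1$ because $H=3$.
\end{proof}

\appendix
\section{Variations of curves near a convex boundary}\label{app:curves}

Here we prove the three standard facts used in Sections~\ref{sec:uniform} and~\ref{sec:sharp}. We regard $M$ as a domain in a slightly larger Riemannian manifold $M'$ without boundary.

\begin{lemma}\label{lem:convex}
Let $g'$ be a metric on $M'$ for which $\del M$ is strictly convex. Every compact subset of $M$ has a neighborhood in $M'$ on which there is a map $\Pi$ into $M$ with the following properties: it fixes points of $M$, it sends the other points to $\del M$, and it does not increase $g'$-length.

Every nonconstant $g'$-shortest curve in $M$ is a geodesic. It can meet $\del M$ only at its endpoints, and it is transversal to $\del M$ there.
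\end{lemma}

\begin{proof}
Let $t$ be the signed distance from $\del M$, positive outside $M$. In Fermi coordinates, $g'=\di t^2+g'_t$. Strict convexity gives $g'_t\ge g'_0$ for small $t\ge0$, locally uniformly. So the map $\Pi$ that replaces $t$ by $\min\{t,0\}$ has the stated properties.

It follows that a shortest curve in $M$ is locally shortest in $M'$, and hence is a geodesic. Along a geodesic tangent to $\del M$, the function $t$ has a strict local minimum equal to $0$ at the point of tangency. This is impossible for a curve in $M$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\gamma:[0,T]\to M$ be a smooth curve with a parallel orthonormal frame $e_1,\dots,e_n$. Let $\psi(t)$, $B(t,z)$ and $V(t,z)$ be smooth functions. Put
\[
\gamma_{i,\varepsilon}(t)=\exp_{\gamma(t)}\big(\varepsilon\psi(t)e_i(t)\big),\qquad
I(\eta)=\int_0^T\Big(\frac12B(t,\eta)|\dot\eta|^2+V(t,\eta)\Big)\di t .
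\]
Then $\sum_i\frac{\di^2}{\di\varepsilon^2}\big|_{\varepsilon=0}I(\gamma_{i,\varepsilon})$ equals
\[
\int_0^T\Big[B\big(n\dot\psi^2-\psi^2\Ric(\dot\gamma,\dot\gamma)\big)+2\psi\dot\psi\lp\nabla B,\dot\gamma\rp+\psi^2\Big(\frac12|\dot\gamma|^2\Delta B+\Delta V\Big)\Big]\di t .
\]
\end{lemma}

\begin{proof}
For fixed $t$, the curves $\varepsilon\mapsto\gamma_{i,\varepsilon}(t)$ are geodesics. So at $\varepsilon=0$ the first derivative of $\frac12|\dot\gamma_{i,\varepsilon}|^2$ is $\dot\psi\lp e_i,\dot\gamma\rp$, and its second derivative is $\dot\psi^2-\psi^2\lp\mathrm{Rm}(e_i,\dot\gamma)\dot\gamma,e_i\rp$. The first two derivatives of $B$ are $\psi\lp\nabla B,e_i\rp$ and $\psi^2\nabla^2B(e_i,e_i)$, and likewise for $V$. Apply the product rule and sum over $i$.
\end{proof}

\begin{lemma}\label{lem:support}
Assume \eqref{eq:hyp}. Let $p\in\mathring M$, $z\in M$ and $r=d(p,z)$. There is a smooth function $f$ near $z$ such that $f\ge\frac12d(p,\cdot)^2$ on $M$ near $z$, and
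\[
f(z)=\tfrac12r^2,\qquad \nabla f(z)=re,\qquad \Delta f(z)\le n .
\]
Here $e$ is a unit vector, and $\lp e,\nu\rp>0$ if $z\in\del M$.
\end{lemma}

\begin{proof}
Let $\eta:[0,1]\to M$ be a shortest geodesic from $p$ to $z$, and write $\dot\eta(1)=re$. For small $X\in T_zM'$, let $X_t$ be the parallel field along $\eta$ with $X_1=X$. Define
\[
f(\exp_zX)=\frac12\int_0^1\big|\del_t\exp_{\eta(t)}(tX_t)\big|^2\di t .
\]
By Lemma~\ref{lem:convex}, $\eta$ meets $\del M$ at most at $z$, and then transversally. So for small $X$, the curve in this integral lies in $M$ whenever its endpoint does. This gives $f\ge\frac12d(p,\cdot)^2$. The first variation formula gives the gradient, and Lemma~\ref{lem:second} with $\psi=t$, $B=1$ and $V=0$ gives $\Delta f(z)\le n$.
\end{proof}

\end{document}
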